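\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{rich}{Richness}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}

\title{Inferring Individual Choice from Aggregate Data\\ in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random utility model, with or without frames, small choice problems do not determine larger ones, and aggregate choices do not determine individual behavior. We show when both difficulties disappear as the number of products grows. Under a testable richness condition, which random-coefficient logit and probit satisfy, frames of at most four products determine demand under almost all frames of any fixed size. Three products are not enough. For random-coefficient data, the same frames determine the distribution of individual behavior if and only if the distribution of tastes dominates no mixture of curves. Hence logit, probit and their latent-class versions are identified among all populations of utility maximizers, while mixed logit with normal coefficients is not. For independent utilities, we find the sharp rate at which the identified set shrinks.
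\end{abstract}

\section{Introduction}

A platform recommends some of its products and records the resulting market shares. It would like to predict the shares under recommendations it has not tried. It would also like to know how individual consumers respond: whether those who follow one recommendation would follow another, and what they would have bought otherwise. The usual practice is to fit a logit or mixed logit model and read the answers off its simulated consumers. Are these answers implied by the data and utility maximization, or do they come from the functional form?

Existing theory points to the functional form. Cheung and Masatlioglu (2025) introduce the Frame-dependent Random Utility Model (FRUM) to ask what aggregate data reveal about individuals when some products are framed. Like Falmagne's (1978) theorem for the classical Random Utility Model (RUM), their characterization uses all $2^n$ subsets of the $n$ products. Even these data do not identify the distribution of types.

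The failure occurs for the simplest data. Draw a ranking uniformly at random. Whenever $a$ and $b$ both precede $c$ and $d$, exchange $c$ and $d$ if necessary so that $c$ beats $d$ exactly when $a$ beats $b$. Products still have equal shares in every menu, yet the fraction of consumers who prefer both $a$ to $b$ and $c$ to $d$ rises from $6/24$ to $7/24$. This version of Fishburn's (1998) example works for every $n\ge4$. Since $n!$ weights face fewer than $n2^n$ observations, one might expect larger markets to be worse. We show that, for these data, they are better. The manipulation can be carried out for any one quadruple of products, but not for a positive fraction of quadruples at once.

We therefore study identification for \emph{most} frames in a large market. Our assumptions restrict only the data. The competing explanations range over all populations of utility maximizers, with no independence, continuity or parametric structure. The positive results cover RUM as a special case.

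In Section~\ref{sec:small}, we show that frames of at most four products determine demand under almost all frames of any fixed size, provided that the data satisfy an observable condition called Richness. Four cannot be replaced by three. In Section~\ref{sec:rc}, we show that random-coefficient logit and probit data satisfy Richness, and we characterize when they identify individual behavior. Idiosyncratic shocks are harmless, and so are latent classes. The only obstacle is room for a consumer's coefficients to move continuously as she goes down her ranking. Normal coefficients leave such room, and the resulting ambiguity survives in arbitrarily large markets. Two binary choices per consumer remove it. In Section~\ref{sec:rate}, we turn to finite markets with independent utilities. If each product is framed with probability $p$, the identified set has width at most of order $\sqrt{p\log n}$, and this order is attained.

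The literature has obtained uniqueness by restricting preferences (Gul and Pesendorfer, 2006; Apesteguia, Ballester and Lu, 2017) or by selecting one representation (Suleymanov, 2024). Likewise, Fox et al.\ (2012) identify mixed logit within the mixed logit family. Turansick (2022) characterizes exact uniqueness among all populations on a finite set. With four or more products, it fails whenever every ranking has positive probability, as in logit and probit. Lin (2026) shows that uniqueness can fail for the implicit utilities of Dekel (1986), and asks what structure produces it. Our non-identified populations also have implicit utilities. On limited data, Scheid et al.\ (2026) study bounds for counterfactual menus, and Chierichetti et al.\ (2024) show that menus of size $\Theta(\sqrt n)$ are necessary and sufficient to predict every menu under every RUM. We obtain the constant four for rich data and typical menus of fixed size. One step of our proof is a version of the flat extension argument of Curto and Fialkow (1996). The results are also related in spirit to the theorem of Kr\'al' and Pikhurko (2013) that four-point patterns force a permutation to be quasirandom. That theorem uses complete patterns of one permutation, whereas aggregate data give only top choices, averaged over an unknown population.

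\section{Framework}

Let $X$ be a set of $n$ products, all available. A frame $F\subseteq X$ is the set of products that are displayed or recommended. A consumer has utility $U_x$ for $x$ when it is not framed and $U^*_x\ge U_x$ when it is. She chooses the best product, and distinct products are never tied.

Her behavior is summarized by a \emph{default} $a_0$, which maximizes $U$, and a \emph{list} $(a_1,\dots,a_m)$ of the products with $U_x^*\ge U_{a_0}$, in decreasing order of $U^*$. Her choice $c(F)$ is the first listed product in $F$ if there is one, and $a_0$ otherwise. Any list, together with any of its members as default, arises in this way. A \emph{population} $\mu$ is a distribution over these types. It is a FRUM representation of the choice rule $\rho(x,F)=\mu(c(F)=x)$. If everyone lists every product, nonempty frames act as menus and we obtain RUM.

Until Section~\ref{sec:rate}, we record the choice of any non-framed product as $0$, so that only lists matter. We then also allow the list to be empty.\footnote{This only strengthens the positive results, and the negative results do not depend on it. In Theorem~\ref{thm:rc}(ii), one can replace the empty list by a fixed one-product list in both populations. Their choice probabilities remain equal, and $D_4$ changes by $O(1/n)$.} Let $W_j=X\setminus\{a_1,\dots,a_j\}$. Thus $W_0,\dots,W_m$ is the consumer's path in the Hasse diagram. For any products $x,x_1,\dots,x_k$,
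\begin{equation}\label{eq:data}
\begin{split}
\rho(x,\{x,x_1,\dots,x_k\})&=\mu(\text{for some }j,\ a_j=x\text{ and }x_1,\dots,x_k\in W_{j-1}),\\
\rho(0,\{x_1,\dots,x_k\})&=\mu(x_1,\dots,x_k\in W_m).
\end{split}
\end{equation}

We compare populations at two levels.

\begin{defn}
The \emph{aggregate distance} $d_k(\mu,\mu')$ is the total variation distance between the distributions of the recorded choice under $F$, averaged over frames of size $j$, and maximized over $j\le k$. The \emph{individual distance} $D_k(\mu,\mu')$ is the total variation distance between the distributions of the list restricted to $S$, averaged over sets $S$ of size $k$.
\end{defn}

The list restricted to $S$ describes one consumer's choices under all frames $F\subseteq S$ jointly. Hence $d_k\le D_k$. In the next two sections, we consider one market of each size $n$, with populations $\mu_n$ and $\mu_n'$, and let $n\to\infty$.

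\section{Random Utility with Small Frames}\label{sec:small}

Some condition is needed if small frames are to determine larger ones. Suppose that each consumer draws $\theta$, lists each product independently with probability $\theta$, and orders the list at random. Then $\rho(0,F)=\E(1-\theta)^{|F|}$, and finitely many moments of $\theta$ need not determine the next one. Here all products are alike, so adding products adds no information. Our condition asks for variety.

For $f:X\to\R$ and $W\subseteq X$, let
\[
\ell_f(W)=\frac1n\sum_{x\in W}f(x),\qquad
\omega_n(W)=\frac1n\,\mu_n(W=W_j\text{ for some }j<m)+\mu_n(W=W_m).
\]
In the terminology of Cheung and Masatlioglu (2025), $\omega_n(W)$ is the outflow at $W$ divided by $n$, plus the leakages at $W$.

\begin{rich}
For every $\varepsilon>0$ there is $C$ such that, for all $n\ge C$ and all $f,g:X\to[-1,1]$, some $h:X\to[-C,C]$ and $b\in[-C,C]$ satisfy
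\[
\sum_W\omega_n(W)\big[\ell_f(W)\ell_g(W)-\ell_h(W)-b\big]^2\le\varepsilon .
\]
\end{rich}

This is a condition on the data. Expanding the square and using \eqref{eq:data} turns the left side into a linear combination of choice probabilities under frames of at most five products. It says that the competitive pressure of two products can be reproduced by a signed combination of single products. Logit gives the idea: two rivals with weights $v$ and $v'$ act like one rival with weight $v+v'$.

\begin{thm}[Four Products Suffice]\label{thm:four}
Let $(\mu_n)$ satisfy Richness, and let $(\mu'_n)$ be any populations. If $d_4(\mu_n,\mu'_n)\to0$, then $d_k(\mu_n,\mu_n')\to0$ for every $k$. The statement is false with $d_3$ in place of $d_4$.
\end{thm}

The proof rests on the fact that the expression in Richness is a mean square. Any population that matches the data must make it small, so the substitution is valid for almost all of that population's consumers. It can then be repeated to reduce any number of rivals to one. This argument uses five-product frames. The balance between inflows and outflows in the Hasse diagram saves one more product.

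\section{Parametric Probabilistic Choice}\label{sec:rc}

We now consider data generated by the standard model of differentiated products (Berry, Levinsohn and Pakes, 1995). Product $x$ has characteristics $z_x=(\delta_x,\chi_x)$ in a compact set $Z\subset\R\times\R^K$ with nonempty interior, where $K\ge0$. The empirical distribution of characteristics converges weakly to a distribution $\lambda$ with support $Z$.

\begin{defn}
In a \emph{random-coefficient model}, a consumer lists the products for which
\[
U_x^*=\delta_x+\beta\cdot\chi_x+\varepsilon_x
\]
exceeds a threshold $U_0\in[-\infty,\infty)$, in decreasing order. The variables $\beta$, $U_0$ and $(\varepsilon_x)$ are independent, with distributions that do not depend on $n$. The taste vector $\beta$ has a distribution $\eta$ with $\E e^{\alpha|\beta|}<\infty$ for some $\alpha>0$. The shocks have a common distribution function $G$. It has a positive density and a characteristic function without zeros, and it extends to a bounded analytic function on a strip around the real line.
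\end{defn}

The Gumbel, normal and logistic distributions all qualify as $G$. The threshold stands for the best non-framed option, and $U_0=-\infty$ gives RUM. Take $K=0$, standard Gumbel shocks and threshold, and $e^{\delta_x}=v(x)/u(X)$. Then we obtain, to within $k/n$ in $d_k$, the F-Luce rule of Cheung and Masatlioglu (2025),
\[
\rho(x,F)=\frac{u(x)+v(x)\one\{x\in F\}}{u(X)+v(F)},
\]
where $u(X)$ and $v(F)$ denote sums of weights.

\begin{prop}\label{prop:rich}
Every random-coefficient model satisfies Richness.
\end{prop}

Thus, if such a model fits the frames of at most four products, its predictions for typical frames of any fixed size follow from utility maximization alone.

\subsection{Uniqueness and Identification}

Whether the same is true of its predictions about individuals depends on the geometry of $\eta$.

\begin{defn}
The distribution $\eta$ \emph{admits drift} if there is a nonzero finite measure $\Pi$ on Lipschitz curves $\gamma:[0,1]\to\R^K$ with $\gamma(0)\ne\gamma(1)$ such that
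\[
\int\!\!\int_0^1\one\{\gamma(t)\in A\}\,dt\,d\Pi(\gamma)\le\eta(A)\quad\text{for every Borel set }A.
\]
\end{defn}

Such measures on curves resemble the test plans of Ambrosio, Gigli and Savar\'e (2014). A distribution carried by a countable set admits no drift, since a Lipschitz curve that spends almost all its time in such a set has derivative zero almost everywhere. If $K\ge1$ and $\eta$ has a density bounded away from zero on some ball, then short parallel segments show that $\eta$ admits drift.

\begin{thm}[Identification]\label{thm:rc}
Let $(\mu_n)$ be a random-coefficient model with taste distribution $\eta$.

i) If $\eta$ admits no drift, then for any populations $(\mu_n')$, $d_4(\mu_n,\mu_n')\to0$ implies $D_k(\mu_n,\mu_n')\to0$ for every $k$.

ii) If $\eta$ admits drift, there are populations $(\mu'_n)$ that have exactly the same choice probabilities as $(\mu_n)$ under every frame of every market, while $\liminf D_4(\mu_n,\mu_n')>0$.

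iii) For any $\eta$ and any populations $(\mu_n')$, $D_4(\mu_n,\mu_n')\to0$ implies $D_k(\mu_n,\mu_n')\to0$ for every $k$.
\end{thm}

Parts (i) and (ii) give a necessary and sufficient condition. They also leave no intermediate case: either four-product frames identify individual behavior, or all $2^n$ frames together fail to do so. Logit, independent probit and their latent-class versions fall in the first case. Mixed logit with normal coefficients falls in the second.

To see why, note that aggregate data reveal the distribution of lower contour sets. In a large market, a lower contour set reveals a taste vector. Every competing population must therefore consist of consumers who behave, at each point of their list, as if they had some $\beta$. Since a consumer's lower contour sets are nested, her $\beta$ cannot jump. Without drift it cannot move at all. With drift, we can let her utility solve
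\[
U_x^*=\delta_x+B(U_x^*)\cdot\chi_x+\varepsilon_x
\]
for a slowly varying function $B$. Consumers whose tastes move in opposite directions cancel in the aggregate.

The proof of (iii) uses only aggregate four-product frames and the joint distribution of choices under two binary frames. This joint distribution is the one left undetermined in the opening example.

\section{Independent Utilities}\label{sec:rate}

We now fix $n$, observe all frames, and record which non-framed product is chosen. No characteristics are needed. We say that $\rho$ has an \emph{independent representation} if it is generated by pairs $(U_x,U_x^*)$ that are independent across products, each coordinate being atomless. The distributions may differ across products, and the dependence within a pair is arbitrary.

F-Luce is an example. Let $E_x,E_x'$ be independent unit exponentials, and take
\begin{equation}\label{eq:luce}
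U_x=-E_x/u(x),\qquad U^*_x=-\min\{E_x/u(x),\,E_x'/v(x)\}.
\end{equation}

Let $F_1,\dots,F_T$ be independent frames, each containing every product independently with probability $p$. For two FRUM representations of $\rho$, take the total variation distance between their distributions of $(c(\emptyset),c(F_1),\dots,c(F_T))$, and average it over the frames. The \emph{width} $\Delta_{p,T}(\rho)$ is the largest value of this average over all pairs of representations, independent or not. For $T=1$, it measures what remains unknown about who switches from which product to which.

\begin{thm}[Rate of Identification]\label{thm:rate}
There is a universal constant $C$ with the following properties.

i) If $\rho$ has an independent representation, then for all $n\ge2$, $p\in[1/n,1]$ and $T\ge1$,
\[
\Delta_{p,T}(\rho)\le C\,T^{3/2}\sqrt{p\log n}.
\]

ii) For every $n\ge C$, some F-Luce rule has $\Delta_{p,1}(\rho)\ge C^{-1}\min\{1,\sqrt{p\log n}\}$ for all $p\in[1/n,1]$.
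\end{thm}

For fixed $T$, the width therefore vanishes uniformly over these data if and only if the expected number of framed products is $o(n/\log n)$.

\section{Final Remarks}

In a large market, utility maximization alone can carry an analyst from four-product frames to larger ones, and from market shares to individual behavior. For random-coefficient data the first step is always valid, and the second is valid exactly when tastes admit no drift.

\textsc{Future Directions:} Our conclusions concern typical frames. The opening example shows that this is unavoidable for individual behavior. Theorems~\ref{thm:four} and~\ref{thm:rc} hold for fixed $k$ and give no rates, which would be needed for estimation. It also remains to describe the identified set when drift is possible, and to characterize identification outside the random-coefficient family.

\textsc{Broader Applications:} The results bear on survey design. Asking for a second choice cannot detect drift, because the probability that $a$ is first and $b$ is second in $F$ is the aggregate quantity $\rho(b,F\setminus\{a\})-\rho(b,F)$. Asking each consumer two unrelated binary questions does detect it.

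\section{Appendix}

In the asymptotic proofs, $\lim$ denotes the limit along an arbitrary fixed free ultrafilter on the integers. A bounded sequence converges to zero if all such limits are zero, and it has a positive lower limit if all are positive.

A \emph{test function} $f$ is a sequence of functions $f_n:X\to\R$ with $\|f\|=\sup_{n,x}|f_n(x)|<\infty$. A \emph{polynomial} is a real polynomial in finitely many $\ell_f$. It is bounded uniformly in $n$ and $W$. It is \emph{affine} if it has the form $b+\ell_h$. We write $\avg$ for the average over tuples of products. Tuples with a repeated entry have vanishing frequency and do not affect limits.

A \emph{pattern} specifies which of $x_1,\dots,x_k$ are listed, and in what order.

\begin{lem}\label{lem:test}
Let $\mathcal E$ be a union of patterns, and let $R_n(x_1,\dots,x_k)$ be the difference between its probabilities under $\mu_n$ and $\mu_n'$. If $\lim\avg R_n\prod_if_i(x_i)=0$ for all test functions $f_1,\dots,f_k$, then $\lim\avg|R_n|=0$.
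\end{lem}

\begin{proof}
Since $R_n$ is a difference of two mixtures of indicators of $\mathcal E$, some list satisfies $\avg R_n^2\le2|\avg R_n\one_{\mathcal E}|$. Fix $M$, cut this list at the positions $\lfloor in/M\rfloor$, and let the unlisted products form one more block. Tuples with two entries in the same listed block have frequency at most $k^2/M+o(1)$. With these removed, $\one_{\mathcal E}$ is a sum of at most $(M+1)^k$ products of block indicators, and block indicators are test functions. Hence $\lim\avg R_n^2\le2k^2/M$ for every $M$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:four}}

For a polynomial $P$ and a test function $g$, define
\[
Q_g(P)=\lim\E_{\mu_n}\frac1n\sum_{j=1}^mg(a_j)P(W_{j-1}),\qquad N=Q_1,\qquad\Lambda(P)=\lim\E_{\mu_n}P(W_m).
\]
Define $Q_g',N',\Lambda'$ in the same way from $\mu_n'$. By \eqref{eq:data} and $d_4\to0$,
\begin{equation}\label{eq:agree}
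Q_g=Q_g'\text{ up to degree three},\qquad\Lambda=\Lambda'\text{ up to degree four}.
\end{equation}
The Cauchy--Schwarz inequality gives $|Q_g(P)|\le\|g\|N(P^2)^{1/2}$ and $|\Lambda(P)|\le\Lambda(P^2)^{1/2}$. For $P=\ell_{f_1}\cdots\ell_{f_k}$, we have
\[
P(W_{j-1})-P(W_j)=\frac1n\sum_if_i(a_j)\prod_{l\ne i}\ell_{f_l}(W_{j-1})+O(n^{-2}).
\]
Summing over $j$ gives the balance equation
\begin{equation}\label{eq:balance}
\sum_iQ_{f_i}\Big(\prod_{l\ne i}\ell_{f_l}\Big)=\lim P(X)-\Lambda(P).
\end{equation}
The same relations hold with primes.

\begin{claim}\label{cl:flat}
Let $(M,M')$ be $(N,N')$ or $(\Lambda,\Lambda')$, and suppose that $M=M'$ up to degree four. Then every polynomial is a limit of affine ones in the seminorm $[(M+M')(P^2)]^{1/2}$, and $M=M'$.
\end{claim}

\begin{proof}
For a quadratic $P$, Richness gives an affine $A$ with $M((P-A)^2)$ arbitrarily small. This square has degree at most four, so $M'$ gives it the same value. Next, if any $P$ is within $\varepsilon$ of an affine $A$, then $P\ell_f$ is within $\|f\|\varepsilon$ of the quadratic $A\ell_f$. Induction on the degree proves the first assertion. The second follows because $M$ and $M'$ are continuous in the seminorm and agree on affine polynomials.
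\end{proof}

By \eqref{eq:agree} and Claim~\ref{cl:flat}, $\Lambda=\Lambda'$ in every degree. Applying the claim with $\mu_n'=\mu_n$ shows that every polynomial is a limit of affine ones in the seminorm of $N$ alone. Call a polynomial \emph{tame} if it is such a limit in the seminorm of $N+N'$.

\begin{claim}\label{cl:tame}
Let $P_1,P_2,P_3$ be tame. Then $Q_g(P_1P_2P_3)=Q_g'(P_1P_2P_3)$. If also $N(P_1^2P_2^2)=N'(P_1^2P_2^2)$, then $P_1P_2$ is tame.
\end{claim}

\begin{proof}
Replace the three factors by affine approximations, one at a time. At each step the other two are fixed and bounded, so the error under both $Q_g$ and $Q_g'$ can be made arbitrarily small. The first assertion now follows from \eqref{eq:agree}. Under the additional hypothesis, it gives $N((P_1P_2-A)^2)=N'((P_1P_2-A)^2)$ for every affine $A$. The left side can be made arbitrarily small.
\end{proof}

Let $e=\ell_1$, so that $e(W)=|W|/n$. By \eqref{eq:balance},
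\[
5N(e^4)=1-\Lambda(e^5)=5N'(e^4).
\]
Hence $e^2$ is tame. Then $(e\ell_f)^2=e^2\cdot\ell_f\cdot\ell_f$ is a product of three tame polynomials, so $e\ell_f$ is tame for every $f$.

Now let $P=\ell_{f_1}\ell_{f_2}\ell_{f_3}\ell_{f_4}$. Applying \eqref{eq:balance} to $eP$ gives
\[
N(P)=\lim P(X)-\Lambda(eP)-\sum_{i=1}^4Q_{f_i}\Big(e\prod_{l\ne i}\ell_{f_l}\Big).
\]
After grouping $e$ with one other factor, each argument in the sum is a product of three tame polynomials. The right side is therefore the same for both populations, and $N=N'$ up to degree four. By Claim~\ref{cl:flat}, every polynomial is tame. By Claim~\ref{cl:tame}, $Q_g=Q'_g$ in every degree. Equation \eqref{eq:data} and Lemma~\ref{lem:test}, applied to the event that $x_1$ is chosen under $\{x_1,\dots,x_k\}$, give $\lim d_k=0$ for every $k$.

\medskip
To see that three products do not suffice, take the random-coefficient model with $K=1$, $\lambda$ uniform on $[-1,1]^2$, $G$ logistic, $U_0=-\infty$, and $\beta=\pm1$ with equal probability. It satisfies Richness by Proposition~\ref{prop:rich}, whose proof does not use this theorem. Write
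\[
G(s-\delta_x-\beta\chi_x)=r_x(s)+\beta b_x(s)\qquad\text{for }\beta=\pm1.
\]
Let $\xi$ equal $5/4$ and $-5/4$ with probability $8/25$ each, and $0$ otherwise. Its first three moments are those of $\beta$, while $\E\xi^4=25/16$. The functions $r_x\pm\frac54b_x$ combine two logistic distribution functions with weights $9/8$ and $-1/8$. The ratio of the two densities is at most $\exp(2)<9$, so these are distribution functions.

In $\mu_n'$, draw $\xi$ and then draw independent utilities with distribution functions $r_x+\xi b_x$. Conditional on $\xi$, a choice probability under a frame of size $k$ is a polynomial of degree at most $k$ in $\xi$. Hence $d_3=0$. For four products, the probabilities of choosing $x_1$ differ by
\[
\frac9{16}\int b_{x_2}b_{x_3}b_{x_4}\,db_{x_1}.
\]
Give $x_1$ the characteristics $(\delta,1)$ and the others $(0,1)$, and put $b(s)=[G(s-1)-G(s+1)]/2$. The integral is then minus the derivative of $\delta\mapsto\int b(s)^3b(s-\delta)\,ds$. This function is positive and analytic, and it vanishes at infinity. It is therefore not constant on $[-1,1]$. The difference is thus a continuous function on $Z^4$ that is not identically zero, and $\liminf d_4>0$. \qed

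\subsection*{Limit Paths}

The next two proofs use the following construction. Let $\mathcal F$ be a countable family of test functions. We require it to contain the constant $1$, and the functions $x\mapsto\varphi(z_x)$ for $\varphi$ in a dense subset of $C(Z,[0,1])$. Represent a list by the path
\[
Y_n(j/n)=\big(\ell_f(W_{\min\{j,m\}})\big)_{f\in\mathcal F},
\]
interpolated linearly on $[0,1]$. Coordinate $f$ is bounded by $\|f\|$ and is $\|f\|$-Lipschitz. These paths lie in a compact metrizable space, so their distributions have a limit. Let $Y$ have this limit distribution. Its coordinate $1$ equals $1-\min\{t,\tau\}$ for a random $\tau\in[0,1]$, and $Y$ is constant after $\tau$. For polynomials in these coordinates,
\[
\Lambda(P)=\E P(Y(1)),\qquad N(P)=\int P\,d\nu,\quad\text{where }\nu(A)=\E\int_0^\tau\one\{Y(t)\in A\}\,dt.
\]
By the Stone--Weierstrass theorem, $N$ determines $\nu$. Define $Y',\tau',\nu'$ from $\mu_n'$.

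\begin{lem}\label{lem:path}
If $Y$ and $Y'$ have the same distribution for every $\mathcal F$, then $\lim D_k=0$ for every $k$.
\end{lem}

\begin{proof}
Include $f_1,\dots,f_k$ in $\mathcal F$, and use the blocks of Lemma~\ref{lem:test}. Up to $O(1/n)$, the sum of $f_i/n$ over a block is an increment or the final value of a coordinate of $Y_n$. For any pattern $\mathcal E$, it follows that $\avg\one_{\mathcal E}\prod_if_i(x_i)$ is within $O(1/M)+o(1)$ of a fixed polynomial in the values $Y_n(j/M)$. Its limiting expectation is therefore determined by the distribution of $Y$. Apply Lemma~\ref{lem:test}.
\end{proof}

Define $\Gamma=(\Gamma_f)_{f\in\mathcal F}$ on $\R\times\R^K$ by
\[
\Gamma_f(s,\beta)=\lim\frac1n\sum_xf(x)G(s-\delta_x-\beta\cdot\chi_x).
\]
The averages are equicontinuous, so $\Gamma$ is continuous. The coordinates $\varphi$ determine the function $G(s-\delta-\beta\cdot\chi)$ on $Z$, which has nonempty interior. Hence $\Gamma$ is injective, with Borel image and Borel inverse.

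\begin{lem}\label{lem:lln}
Let $B:\R\to\R^K$ be a random function, with distribution independent of $n$, such that $s\mapsto B(s)\cdot\chi$ is $\frac12$-Lipschitz for all $(\delta,\chi)\in Z$. Given $B$ and $U_0$, let the $U_x^*$ be independent with distribution functions $G(s-\delta_x-B(s)\cdot\chi_x)$. Then on $(0,\tau)$ the limit path traces the points $\Gamma(s,B(s))$ for $s>U_0$, reaching each at time $1-\Gamma_1(s,B(s))$. If $U_0=-\infty$, it ends at $0$.
\end{lem}

\begin{proof}
Only countably many limits are involved, so we may pass to a subsequence along which they are ordinary limits. Condition on $B$ and $U_0$. For each finite $s\ge U_0$, the set $\{x:U^*_x\le s\}$ is one of the $W_j$, and it is $W_m$ when $s=U_0$. By Chebyshev's inequality, its coordinates converge in probability to $\Gamma(s,B(s))$. The time $1-\Gamma_1(s,B(s))$ decreases continuously from $1$ to $0$ as $s$ runs through $\R$. Since the paths are uniformly Lipschitz, the conclusion follows.
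\end{proof}

The random-coefficient model is the case $B\equiv\beta$.

\subsection*{Proof of Proposition~\ref{prop:rich}}

Fix test functions $f,g$ and include them in $\mathcal F$. By Lemma~\ref{lem:lln}, $N+\Lambda$ is integration against the image under $\Gamma$ of a finite measure $\omega$ on $\R\times\R^K$, plus possibly an atom at $0$. The $\beta$-marginal of $\omega$ is at most $2\eta$.

\begin{claim}\label{cl:dense}
The coordinates of $\Gamma$ span a dense subspace of $L^2(\omega)$.
\end{claim}

\begin{proof}
Let $\psi\in L^2(\omega)$ be orthogonal to all coordinates. Then the continuous function
\[
(\delta,\chi)\mapsto\int G(s-\delta-\beta\cdot\chi)\,\psi\,d\omega
\]
vanishes on $Z$. It is analytic in $\delta$, so it vanishes for all $\delta\in\R$ and all $\chi$ in some ball. For such $\chi$, take the image of the signed measure $\psi\,d\omega$ under $s-\beta\cdot\chi$, and convolve it with the distribution of $-\varepsilon_x$. The result gives measure zero to every interval $(\delta,\infty)$. Since the characteristic function of $G$ has no zeros,
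\[
\int\exp\big(i\zeta(s-\beta\cdot\chi)\big)\,\psi\,d\omega=0\qquad\text{for all }\zeta\in\R.
\]
By Cauchy--Schwarz, $\int\exp(\alpha|\beta|/2)|\psi|\,d\omega<\infty$. The last display is therefore analytic in $\chi$, and it holds for all $\chi\in\R^K$. Thus the Fourier transform of $\psi\,d\omega$ vanishes on a dense set, and $\psi=0$.
\end{proof}

Approximate $\Gamma_f\Gamma_g$ by a finite linear combination of coordinates. This gives a test function $h$ with $(N+\Lambda)((\ell_f\ell_g-\ell_h)^2)<\varepsilon$. The atom at $0$ contributes nothing.

Suppose that Richness fails for some $\varepsilon$. Then there are market sizes $n_1<n_2<\cdots$ and functions $f,g$ at each $n_j$ for which no $h,b$ bounded by $j$ will do. An ultrafilter containing $\{n_1,n_2,\dots\}$ contradicts the preceding paragraph. \qed

\subsection*{Proof of Theorem~\ref{thm:rc}}

In each of the three parts we have $d_4\to0$. By Proposition~\ref{prop:rich} and the proof of Theorem~\ref{thm:four}, $N'=N$. Hence $\nu'=\nu$ for every $\mathcal F$.

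\begin{claim}\label{cl:lip}
Almost surely, $Y'(t)=\Gamma(s(t),\beta(t))$ on $(0,\tau')$ for locally Lipschitz functions $s(\cdot)$ and $\beta(\cdot)$.
\end{claim}

\begin{proof}
Since $\nu'=\nu$, almost surely such a representation holds on a set $J$ of full measure in $(0,\tau')$. Each coordinate $\varphi$ is nonincreasing in $t$. Hence $s(t)-\beta(t)\cdot\chi$ is nonincreasing on $J$ for every $(\delta,\chi)\in Z$.

Choose a nondegenerate interval $I$, a point $\chi_0$ and $r>0$ with $I\times\{|\chi-\chi_0|\le2r\}\subseteq Z$. Put $\sigma(t)=s(t)-\beta(t)\cdot\chi_0$. For $t<t'$ in $J$, monotonicity gives
\[
\sigma(t)-\sigma(t')\ge2r\,|\beta(t)-\beta(t')|.
\]
In particular, $\sigma$ and $\beta$ are bounded on the part of $J$ in any compact subinterval of $(0,\tau')$. Moreover,
\[
t'-t=\int\big[G(s(t)-\delta-\beta(t)\cdot\chi)-G(s(t')-\delta-\beta(t')\cdot\chi)\big]\,d\lambda .
\]
The integrand is nonnegative. On $I\times\{|\chi-\chi_0|\le r\}$, which has positive measure, its two arguments differ by at least $(\sigma(t)-\sigma(t'))/2$. Since $G'$ is bounded away from zero on compact sets, $\sigma(t)-\sigma(t')$ is locally at most a constant times $t'-t$. Thus $\sigma$ and $\beta$ are locally Lipschitz on $J$. Extend them by continuity.
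\end{proof}

\begin{claim}\label{cl:const}
If $\beta(\cdot)$ is almost surely constant, then $Y'$ and $Y$ have the same distribution.
\end{claim}

\begin{proof}
In this case $Y'(t)$, for $0<t<\tau'$, is the unique point $\Gamma(s,\beta)$ with $\Gamma_1(s,\beta)=1-t$. So $Y'$ is the same function of $(\beta,\tau')$ as $Y$ is of $(\beta,\tau)$. The point $Y'(t)$ reveals both $t$ and $\beta$. Hence $\nu'=\nu$ gives
\[
\Pr(\beta\in A,\ \tau'>t)=\Pr(\beta\in A,\ \tau>t)
\]
for every Borel set $A$ and almost every $t$. By right continuity this holds for all $t\ge0$. Since $\tau>0$ almost surely, the two joint distributions coincide.
\end{proof}

\emph{Part (i).} Suppose that $\beta(\cdot)$ is nonconstant with positive probability. Then for some rationals $0<t_1<t_2$, the event $\mathcal E=\{t_2<\tau',\ \beta(t_1)\ne\beta(t_2)\}$ has positive probability. For every Borel set $A$,
\[
\E\Big[\one_{\mathcal E}\int_{t_1}^{t_2}\one\{\beta(t)\in A\}\,dt\Big]\le\nu\big(\Gamma(\R\times A)\big)\le\eta(A).
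\]
After rescaling time, Claim~\ref{cl:lip} shows that $\eta$ admits drift, a contradiction. Claim~\ref{cl:const} and Lemma~\ref{lem:path} complete the proof.

\emph{Part (iii).} Define
\[
\nu_2(A)=\E\int_0^\tau\!\!\int_0^\tau\one\{(Y(t),Y(t'))\in A\}\,dt\,dt',
\]
and define $\nu_2'$ likewise. The integral against $\nu_2$ of coordinate $f$ of the first point times coordinate $g$ of the second is
\[
\lim\ \avg_{x,y,x',y'}f(y)g(y')\,\mu_n\big(c(\{x,y\})=x,\ c(\{x',y'\})=x'\big).
\]
If $\lim D_4=0$, these integrals agree for $\nu_2$ and $\nu_2'$. The marginals of both measures are at most $\nu$, and the coordinates span a dense subspace of $L^2(\nu)$ by Claim~\ref{cl:dense}. By Cauchy--Schwarz, the measures agree on products of Borel sets, so $\nu_2=\nu_2'$. Under $\nu_2$, the two points have the same $\beta$. Hence the continuous function $\beta(\cdot)$ is almost surely constant. Claim~\ref{cl:const} and Lemma~\ref{lem:path} apply again.

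\emph{Part (ii).} Restrict $\Pi$ to a set of positive measure on which the curves have a common Lipschitz constant. Its total mass $\pi_0$ lies in $(0,1]$. Subtracting $\int\!\int\one\{\gamma(t)\in\cdot\}\,dt\,d\Pi$ from $\eta$ leaves a nonnegative measure of mass $1-\pi_0$.

With probability $1-\pi_0$, let $B$ be a constant drawn from this remainder, normalized. With probability $\pi_0$, draw $\gamma$ from $\Pi/\pi_0$, draw $V$ independently and uniformly from $[0,2]$, and set
\[
B(s)=\gamma\big(\operatorname{dist}(V+\kappa s,\,2\mathbb Z)\big).
\]
Here $\kappa>0$ is small enough for Lemma~\ref{lem:lln} to apply. Let $\mu'_n$ be the population of that lemma, with $U_0$ independent of $B$.

For each fixed $s$, $B(s)$ has distribution $\eta$, and the derivative $\dot B(s)$ exists almost surely. Reflecting $V+\kappa s$ modulo $2$ preserves $B(s)$ and reverses $\dot B(s)$. Thus $\E[\dot B(s)\mid B(s)]=0$. The probability of choosing $x\in F$ is
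\[
\int\Pr(U_0<s)\,\E\Big[\big(1-\dot B(s)\cdot\chi_x\big)\,G'(s-\delta_x-B(s)\cdot\chi_x)\prod_{y\in F\setminus\{x\}}G(s-\delta_y-B(s)\cdot\chi_y)\Big]ds.
\]
The term containing $\dot B$ has mean zero, and what remains is the choice probability under $\mu_n$.

With probability $\pi_0$, $B$ is periodic and nonconstant. By Lemma~\ref{lem:lln}, $\beta(\cdot)$ is then nonconstant. The proof of (iii) rules out $\lim D_4=0$ along any ultrafilter, so $\liminf D_4>0$. \qed

\subsection*{Proof of Theorem~\ref{thm:rate}}

\emph{Part (i).} Write $A_j=\{a_1,\dots,a_j\}$. For $x\notin F$, we have $\rho(x,F)=\mu(a_0=x,\ F\subseteq W_m)$. M\"obius inversion of this identity and of \eqref{eq:data} shows that $\rho$ determines the distribution of $(A_m,a_0)$, and the distribution of each $A_j$ on the event $m\ge j$. This is the usual interpretation of the Block--Marschak polynomials.

In the independent representation, let $B_j=\{x:U_x^*>s_j\}$, where $s_j$ is chosen so that $\E|B_j|=j$ and $s_n=-\infty$. These sets are nested. For $L>0$, put $b_j=2(\sqrt{2jL}+L)$. Call a function of sets $r$-Lipschitz if changing one element changes its value by at most $r$.

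\begin{claim}\label{cl:conc}
If $H$ is $r$-Lipschitz, every representation $\mu$ of $\rho$ satisfies
\[
\mu\big(m\ge j,\ |H(A_j)-\E H(B_j)|>rb_j\big)\le4\exp(-L).
\]
\end{claim}

\begin{proof}
The probability depends only on $\rho$, so we compute it in the independent representation. We may take $r=1$. We use Freedman's (1975) inequality: a martingale with increments bounded by $1$ and total conditional variance at most $j$ deviates from its initial value by more than $t$ with probability at most $2\exp(-t^2/(2j+2t/3))$.

Revealing the independent membership indicators of $B_j$ one at a time gives such a martingale for $H(B_j)$, and another for $|B_j|$. Each quantity is thus within $b_j/2$ of its mean, except with probability $2\exp(-L)$. On $m\ge j$, the set $A_j$ consists of the $j$ highest products under $U^*$. It differs from $B_j$ in exactly $\big||B_j|-j\big|$ elements.
\end{proof}

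For a function $\phi(F,x)$ with values in $[0,1]$, let $\Phi(c)=\E_F\,\phi(F,c(F))$, where $F$ is one random frame.

\begin{claim}\label{cl:phi}
There is a function $\bar\Phi(m,a_0)$ with values in $[0,1]$ such that, under every representation of $\rho$,
\[
|\Phi(c)-\bar\Phi(m,a_0)|\le10\big(\sqrt{2pL}+pL\big)
\]
except with probability $16n^2\exp(-L)$.
\end{claim}

\begin{proof}
Let $\theta_j=p(1-p)^{j-1}$. The functions
\[
g_x(A)=\E_F\,\phi((F\setminus A)\cup\{x\},x),\qquad h_x(A)=\E_F\,\phi(F\setminus A,x)
\]
are $p$-Lipschitz. Conditioning on the first listed product in $F$ gives
\[
\Phi(c)=\sum_{j\le m}\theta_jg_{a_j}(A_j)+(1-p)^mh_{a_0}(A_m).
\]
Put $\psi_j(x)=\theta_j\E g_x(B_j)$. Then $|\psi_j|\le\theta_j$. Since $\E|B_{j+1}\setminus B_j|=1$, we also have $|\psi_j-\psi_{j+1}|\le2p\theta_j$. Summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{j\le m}\psi_j(a_j)=\sum_{j<m}\ \sum_{x\in A_j}(\psi_j-\psi_{j+1})(x)+\sum_{x\in A_m}\psi_m(x).
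\end{equation}

At each level $j$, apply Claim~\ref{cl:conc} to all $g_x$, all $h_x$, and the additive set functions with weights $\psi_j$ and $\psi_j-\psi_{j+1}$. There are at most $4n^2$ applications. Outside the exceptional events, first replace $\theta_jg_{a_j}(A_j)$ by $\psi_j(a_j)$ and $h_{a_0}(A_m)$ by $\E h_{a_0}(B_m)$. Then replace each sum over $A_j$ in \eqref{eq:parts} by the mean of the same sum over $B_j$. These means are taken with $m$ and $a_0$ held fixed, so the result depends only on $(m,a_0)$. The total error is at most
\[
3p\sum_j\theta_jb_j+2\theta_mb_m.
\]
Jensen's inequality gives $\sum_j\theta_j\sqrt j\le p^{-1/2}$. Also $\theta_m\le\min\{p,1/m\}$, so $\theta_m\sqrt m\le\sqrt p$. The stated bound follows, and truncating to $[0,1]$ only reduces the error.
\end{proof}

Fix two representations. Let $\epsilon_t$ be the expected total variation distance between their distributions of the history $(m,a_0,c(F_1),\dots,c(F_t))$. Then $\epsilon_0=0$.

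Fix $F_1,\dots,F_{t-1}$. The distance at step $t$, averaged over $F_t$, is the largest difference between the two expectations of $\phi_H(F_t,c(F_t))$. Here $H$ is the history at step $t-1$, and the maximum is over families of functions $\phi_H$ with values in $[0,1]$. There are at most $n^{T+1}$ histories. Apply Claim~\ref{cl:phi} to every member of a maximizing family, with $L=(T+8)\log n$. The exceptional events have total probability at most $1/n$ under each representation. Outside them, we can replace $\Phi_H(c)$ by $\bar\Phi_H(m,a_0)$, which is a function of $H$ alone. Averaging over the earlier frames,
\[
\epsilon_t\le\epsilon_{t-1}+20\big(\sqrt{2pL}+pL\big)+2/n.
\]
If $pL\le1$, summing over $t$ and using $p\ge1/n$ proves (i). If $pL>1$, the bound in (i) exceeds one for a large enough $C$.

\medskip
\emph{Part (ii).} Let $X=\mathbb Z_n$, and take F-Luce with $u\equiv1$ and $v\equiv2n^2$. In \eqref{eq:luce}, a given product is unlisted with probability at most $n/(n+2n^2)$. So $m=n$ with probability at least $1/2$. On this event, the list is a uniform permutation and the default is uniform, by symmetry. Any other coupling of these two uniform variables gives the same $\rho$, because such a consumer uses her default only when $F=\emptyset$. We compare two couplings and leave the other consumers unchanged.

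Fix signs $\sigma:\mathbb Z_n\to\{-1,1\}$. Put
\[
t_j=\theta_j-\frac1n\sum_{i=1}^n\theta_i,\qquad R_y=\sum_{j=1}^nt_j\,\sigma(a_j-y)\quad(y\in\mathbb Z_n).
\]
In the first coupling, the default is independent of the list. In the second, it maximizes $R_y$, with ties broken uniformly. Translating the list translates the maximizers, so this default is also uniform. Conditional on $m=n$, the means of $\sigma(c(F)-c(\emptyset))\one\{F\ne\emptyset\}$ under the two couplings differ by $\E\max_yR_y$. Hence, for every choice of signs,
\begin{equation}\label{eq:lower}
\Delta_{p,1}(\rho)\ge\tfrac14\,\E\max_yR_y.
\end{equation}
The maximum is nonnegative, since $\sum_yR_y=0$.

We now average over independent uniform signs and use Sudakov's minoration for Bernoulli processes (Talagrand, 2014, Chapter~5). It states that if $M$ vectors $w_i$ have pairwise Euclidean distances at least $a$ and coordinates bounded by $b$ in absolute value, then
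\[
\E\max_i\langle w_i,\sigma\rangle\ge c_1\min\{a\sqrt{\log M},\ a^2/b\}.
\]
Here and below, $c_1,c_2,\dots$ are positive universal constants.

Define $w(a_j)=t_j$ and $w_y(x)=w(x+y)$. Then $R_y=\langle w_y,\sigma\rangle$ and $|w_y(x)|\le p$. For $n\ge6$, $i\le\lceil1/(4p)\rceil$ and $j>3n/4$, we have $\theta_i\ge3p/4$ and $\theta_j\le\exp(-1/3)\theta_i$. Therefore
\[
\|t\|^2=\frac1n\sum_{i<j}(\theta_i-\theta_j)^2\ge c_2\,p.
\]

It remains to show that many of the vectors $w_y$ are far apart. Let $\xi_1,\dots,\xi_4$ be the values of $w$ at four distinct points, for a uniform list. We have
\[
|\E\xi_1^2\xi_2\xi_3|\le\E\xi_1^2\xi_2^2\le\frac{\|t\|^4}{n(n-1)},\qquad
\E\xi_1\xi_2\xi_3\xi_4=-\frac{3\,\E\xi_1^2\xi_2\xi_3}{n-3},
\]
where the last identity uses $\sum_jt_j=0$. For $y\ne y'$, at most $3n$ of the $n^2$ terms in $\langle w_y,w_{y'}\rangle^2$ involve a repeated point. It follows that $\E\langle w_y,w_{y'}\rangle^2\le c_3\|t\|^4/n$.

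Take any $\lceil n^{1/3}\rceil$ values of $y$. By Chebyshev's inequality and a union bound, all their pairwise inner products are at most $\|t\|^2/2$ with probability $1-O(n^{-1/3})$. On that event, their pairwise distances are at least $\|t\|$. For large $n$, Sudakov's minoration gives
\[
\E\max_yR_y\ge c_4\min\{\sqrt{p\log n},\,1\}.
\]
Together with \eqref{eq:lower}, this proves (ii). \qed

\section*{References}
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Ambrosio, L., N. Gigli and G. Savar\'e (2014). Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below. \emph{Inventiones Mathematicae} 195.

Apesteguia, J., M. Ballester and J. Lu (2017). Single-crossing random utility models. \emph{Econometrica} 85.

Berry, S., J. Levinsohn and A. Pakes (1995). Automobile prices in market equilibrium. \emph{Econometrica} 63.

Cheung, P. and Y. Masatlioglu (2025). Frame-dependent random utility. arXiv:2502.00209.

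Chierichetti, F., M. Giacchini, R. Kumar, A. Panconesi and A. Tomkins (2024). Tight bounds for learning RUMs from small slates. \emph{NeurIPS} 37.

Curto, R. and L. Fialkow (1996). Solution of the truncated complex moment problem for flat data. \emph{Memoirs of the American Mathematical Society} 119.

Dekel, E. (1986). An axiomatic characterization of preferences under uncertainty: Weakening the independence axiom. \emph{Journal of Economic Theory} 40.

Falmagne, J.-C. (1978). A representation theorem for finite random scale systems. \emph{Journal of Mathematical Psychology} 18.

Fishburn, P. (1998). Stochastic utility. In \emph{Handbook of Utility Theory}, Vol.~1. Kluwer.

Fox, J., K. Kim, S. Ryan and P. Bajari (2012). The random coefficients logit model is identified. \emph{Journal of Econometrics} 166.

Freedman, D. (1975). On tail probabilities for martingales. \emph{Annals of Probability} 3.

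Gul, F. and W. Pesendorfer (2006). Random expected utility. \emph{Econometrica} 74.

Kr\'al', D. and O. Pikhurko (2013). Quasirandom permutations are characterized by 4-point densities. \emph{Geometric and Functional Analysis} 23.

Lin, Y.-H. (2026). On the (non-)uniqueness of random non-expected utility. arXiv:2607.15790.

Scheid, A., J. Wan, G. Aridor, N. Kallus and A. Bibaut (2026). Semiparametric inference on identification sets in choice modeling. arXiv:2607.21790.

Suleymanov, E. (2024). Branching-independent random utility model. \emph{Journal of Economic Theory} 220.

Talagrand, M. (2014). \emph{Upper and Lower Bounds for Stochastic Processes}. Springer.

Turansick, C. (2022). Identification in the random utility model. \emph{Journal of Economic Theory} 203.

\end{document}
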